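\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Ee}{{\mathbb E}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newcommand{\Proof}{\noindent{\bf Proof:}\quad}
\def\QED{\qed\medskip\par}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title[Hamada's Conjecture for $PG(d-1,4)$]{Random Walks, Hermitian Forms, and Hamada's Conjecture for $PG(d-1,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric designs with the parameters of the points and hyperplanes of $PG(d-1,4)$. Hamada conjectured in 1973 that such a design has 2-rank at least $d^2+1$, and that only the classical design attains this value. We prove both assertions for all sufficiently large $d$, with no assumption on automorphisms. We also show that a design whose 2-rank exceeds $d^2+1$ by a bounded amount agrees with the classical design outside a vanishing proportion of its points and blocks. The proof counts the codewords reached by a random walk, by recovering the steps of the walk from Fourier coefficients. If the count is nearly extremal, then almost all pairs of points lie on lines of size five. From these lines we rebuild the projective space, and we identify the code with the space of Hermitian forms over $\Ff_4$.
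\end{abstract}

\maketitle

\section{Introduction}

A {\em symmetric $(v,K,\lambda)$ design} $\Dd$ consists of $v$ points and $v$ blocks, such that each block has $K$ points and any two points lie on exactly $\lambda$ blocks. The translates of a $(v,K,\lambda)$ difference set form such a design. For a prime $p$, we write $\rank_p\Dd$ for the rank over $\Ff_p$ of the incidence matrix.

Let $q=p^s$ and $d\ge3$. The points and hyperplanes of $PG(d-1,q)$ form the {\em classical\/} design with parameters
\begin{equation}\label{par}
v=\frac{q^d-1}{q-1},\qquad K=\frac{q^{d-1}-1}{q-1},\qquad \lambda=\frac{q^{d-2}-1}{q-1}.
\end{equation}
Its $p$-rank is $\binom{p+d-2}{d-1}^s+1$; see \cite{gd,mm,sm}. Evans, Hollmann, Krattenthaler and Xiang \cite{ehkx} derived this formula from Stickelberger's theorem, and used 2-ranks to tell apart several families of cyclic difference sets with parameters \eqref{par}. In the background of that work is the question whether the rank singles out the geometry among {\em all\/} designs \cite[Conjecture~3.1]{ehkx}.

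\begin{Conjecture}[Hamada \cite{h}]\label{conj}
A symmetric design with parameters \eqref{par} has $p$-rank at least $\binom{p+d-2}{d-1}^s+1$, and equality holds only for the classical design.
\end{Conjecture}

Hamada and Ohmori \cite{ho} settled the case $q=2$ in 1975. The conjecture was originally made for flats of any dimension in projective and affine spaces. It holds for the lines of binary projective and ternary affine spaces \cite{dhv} and for the planes of binary affine spaces \cite{te}. Kothari and Manohar \cite{km} recently obtained the conjectured corank, up to a constant factor, for block size four. On the other hand, the uniqueness assertion fails for certain flats of intermediate dimension \cite{jt,cjt}. It even fails for the hyperplanes of $AG(3,4)$ \cite{hlt,mmt,to}. We know of no published proof of Conjecture~\ref{conj} that covers infinitely many $d$ for some $q>2$. In this paper we give one for $q=4$.

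\begin{Theorem}\label{main}
There is a constant $d_0$ such that, for $d\ge d_0$, every symmetric $\big(\frac{4^d-1}3,\frac{4^{d-1}-1}3,\frac{4^{d-2}-1}3\big)$ design $\Dd$ satisfies $\rank_2\Dd\ge d^2+1$. Equality holds if and only if $\Dd$ is the design of points and hyperplanes of $PG(d-1,4)$.
\end{Theorem}

In particular, for large $d$ the Singer difference set has the least 2-rank among all difference sets with these parameters, in any group. We deduce Theorem~\ref{main} from the following stability result.

\begin{Theorem}\label{stab}
Let $c_0\ge0$ and $\eta>0$, and let $d$ be sufficiently large. Let $\Dd$ have the parameters of Theorem~{\em\ref{main}}, with $\rank_2\Dd\le d^2+1+c_0$. Then the points and blocks of $\Dd$ can be identified with the points and hyperplanes of $PG(d-1,4)$ so that, after deleting at most $\eta v$ points and $\eta v$ blocks, the two incidence relations coincide.
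\end{Theorem}

We have not computed $d_0$. Nor does our method reach $q\ge5$, where the classical rank grows faster than $d^2$.

For $q=4$ we must exhibit $2^{d^2}$ codewords, although the incidence matrix has fewer than $4^d$ rows. In Section~2 we set up Fourier analysis on the design, and produce codewords by adding random rows. The last row added can be recovered from the sum, up to a short list. Parseval's identity bounds the length of this list, but by twice its length in the classical design, and this costs about $d$ in the rank. The main result of Section~3, Theorem~\ref{two}, regains the factor two. It is valid only for the first $d/2$ steps. In Section~4 we therefore combine walks on the design and on its dual. In Section~5 we show that a design of nearly minimal rank has almost all of its lines; see Theorem~\ref{lines}. In Section~6 we reconstruct the projective space up to small errors. Finally, in Section~7, we remove the errors and prove Theorems~\ref{main} and~\ref{stab}.

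Iterated sums of the rows of a biased binary matrix of low rank were studied by Ben-Sasson, Lovett and Ron-Zewi \cite{blz}, in connection with the log-rank conjecture. Section~6 is an approximate form of the Dembowski--Wagner theorem \cite{dw}, and its passage from an almost closed set to a group is the familiar argument of \cite{fo,blr}. We use no results from these papers.

\section{Fourier Coefficients of Codewords}

From now on $\Dd$ has parameters \eqref{par} with $q=4$, and we put $\eps=4^{-d}$ and $\beta=-1/2$. Let $A$ be the binary point-by-block matrix which has entry $1$ exactly when the point is {\em not\/} on the block, and let $r$ be its rank over $\Ff_2$. The rows of $A$ have even weight and odd length, so their span misses the all-one vector. The rows of the incidence matrix add up to that vector. Hence $\rank_2\Dd=r+1$. The dual design has the same parameters and the same $r$, so all our results apply to it as well.

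Adjoin an element $0$ to the points and an element $0$ to the blocks, each incident with everything, and call the resulting sets $X$ and $Y$. Thus $A$ acquires a zero row and a zero column. On both sets let $\mu$ be the probability measure giving mass $\eps$ to $0$ and mass $3\eps$ to every other element. Random elements, norms and inner products refer to $\mu$. The word {\em point\/} never refers to $0$, and $\sum_c$ always runs over the points.

A given point lies on a random $y\in Y$ with probability $1/4$, and two given points do so with probability $1/16$. For $x\in X$, let $F_x(y)=1$ if $x$ and $y$ are incident, and $F_x(y)=-1/3$ otherwise. Let $K_x(y)=(-1)^{A(x,y)}$. Then
\begin{equation}\label{alg}
F_x^2=\tfrac13+\tfrac23F_x,\qquad K_x=\tfrac32F_x-\tfrac12,\qquad K_xF_x=\tfrac12(1+F_x).
\end{equation}
The $F_x$ form an orthogonal basis of the real functions on $Y$, with $F_0=1$ and $\|F_c\|^2=1/3$ for points $c$. Parseval's identity reads
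\begin{equation}\label{pars}
\ip f1^2+3\sum_c\ip f{F_c}^2=\|f\|^2,\qquad\text{that is,}\qquad \Ee_x\ip f{F_x}^2=\eps\|f\|^2 .
\end{equation}
In particular,
\begin{equation}\label{cheb}
\begin{gathered}
\text{the set of $x\in X$ with $|\ip f{F_x}|\ge\kappa$ has size at most $\|f\|^2/\kappa^2$}\\
\text{and measure at most $\eps\|f\|^2/\kappa^2$.}
\end{gathered}
\end{equation}

Write $\tau(x_1,\dots,x_j)=\ip{F_{x_1}\cdots F_{x_j}}1$. The set of blocks through three distinct points $a,b,c$ has measure $(1+27\tau(a,b,c))/64$. This lies between $0$ and $1/16$, so
\begin{equation}\label{tau}
-\tfrac13\le 9\tau(a,b,c)\le1 .
\end{equation}
If $x,x',x''$ are not three distinct points, then $\tau(x,x',x'')\ge0$ by \eqref{alg}. By \eqref{pars} and the Cauchy--Schwarz inequality, $\sum_c|\tau(x,x',c)|\le2^d$.

Let $u_x\in\Ff_2^Y$ be the rows of $A$, and let $G$ be their span, so that $|G|=2^r$. For $z\in G$ put $g_z(y)=(-1)^{z(y)}$. Then $g_{z+u_x}=K_xg_z$. Given a sequence $x_1,x_2,\dots$ in $X$, we always write
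$$z_k=u_{x_1}+\dots+u_{x_k}.$$
Unless the sequence is specified, the $x_i$ are independent and random, and $\pi_k$ denotes the distribution of $z_k$.

\begin{Lemma}\label{var}
For every function $f$ on $Y$ and every $k\ge0$,
$$\Ee\big(\ip{g_{z_k}}f-\beta^k\ip1f\big)^2\le12\,\eps\|f\|^2 .$$
\end{Lemma}

\Proof
For random $x$ and $y\ne y'$, the variables $K_x(y)$ and $K_x(y')$ are independent, and $K_x(y)$ has mean $\beta$ if $y\neq0$. Hence the variables $g_{z_k}(y)-\beta^k$, $y\in Y$, are pairwise orthogonal. They are bounded by $2$, so the left side is at most $4\sum_y\mu(y)^2f(y)^2$.
\QED

\section{Lists and a Two-Step Inequality}

Fix an integer $n_0\ge27$, put $n=\lfloor d/2\rfloor-n_0$, and assume that $n\ge2$. For $0\le k\le n$ let
$$\delta_k=2^{(2k-d)/8}.$$
Then $\delta_k<1/100$ and $\sum_{j<k}\delta_j<6\delta_k$. In this section all implied constants are absolute.

For $z\in G$ and $x,x'\in X$, define
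$$M_k(z,x)=\beta^{-k}\ip{g_z}{F_x},\qquad N_k(z,x,x')=-3\beta^{-k}\ip{g_zF_x}{F_{x'}} .$$
By \eqref{alg},
\begin{equation}\label{step}
M_{k+1}(z+u_x,x')=M_k(z,x')+N_k(z,x,x').
\end{equation}
The {\em list\/} of $z$ at level $k$ is the set $L_k(z)$ of points $c$ with $|M_k(z,c)+1|\le20\delta_k$. By \eqref{pars},
\begin{equation}\label{list}
|L_k(z)|\le\tfrac13\,4^k(1-20\delta_k)^{-2}\le4^k .
\end{equation}

Call $x$ {\em free at\/} $(z,k)$ if $|M_k(z,x)|\le\delta_k$. A sequence $x_1,\dots,x_k$ is {\em free} if $x_{j+1}$ is free at $(z_j,j)$ for $0\le j<k$.

\begin{Lemma}\label{free}
If $x_1,\dots,x_k$ is free, then $x_j\in L_j(z_j)$ for $1\le j\le k$. In particular, every $x_j$ is a point.
\end{Lemma}

\Proof
Taking $x'=0$ and $x'=x$ in \eqref{step}, we get
\begin{align*}
M_{j+1}(z+u_x,0)&=M_j(z,0)-3M_j(z,x),\\
M_{j+1}(z+u_x,x)&=-M_j(z,0)-M_j(z,x).
\end{align*}
The first equation gives $|M_j(z_j,0)-1|\le18\delta_j$, so $0$ is not free at $(z_j,j)$. The second then gives $|M_{j+1}(z_{j+1},x_{j+1})+1|\le19\delta_j$.
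\QED

In the classical design the list has about $4^k/6$ elements, which is half of what \eqref{list} allows. To recover this factor we look at two consecutive steps. Put
$$\omega(s)=\max(0,\,1-2|s+1|),\qquad \tau^-=\max(0,-\tau).$$
Note that $\omega$ vanishes for $s\ge-1/2$, and that $\omega(s)\le s^2$. Call $x$ {\em regular at\/} $(z,k)$ if
\begin{itemize}
\item[(R1)] no point $c$ has both $|M_k(z,c)|>\delta_k$ and $|N_k(z,x,c)|>\delta_k$;
\item[(R2)] $\sum_{a,a'\in L_k(z)}|\tau(a,a',x)|\le4^k\delta_k$.
\end{itemize}
Define the sublist
$$S_k(z,x)=\Big\{a\in L_k(z)\ \Big|\ \sum_c\omega\big(N_k(z,x,c)\big)\,\tau^-(a,x,c)\le\delta_k\Big\}.$$
A sequence is {\em good at\/} $j$ if $x_{j+1}$ is regular at $(z_j,j)$ and $x_j\in S_j(z_j,x_{j+1})$. The sequence $x_1,\dots,x_k$ is {\em good\/} if it is free and good at $1,\dots,k-1$.

\begin{Lemma}\label{prob}
{\em(a)} For each $z$, the set of $x$ which are not free at $(z,k)$ has measure at most $4^k\eps\delta_k^{-2}$.

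{\em(b)} For $1\le k<n$, the probability that $x_1,\dots,x_{k+1}$ is free but not good at $k$ is $O(\delta_k^7)$.
\end{Lemma}

\Proof
Part (a) is \eqref{cheb}. For (b), write $\delta=\delta_k$, so that $\delta^8=4^k2^{-d}$. Given $z_k$, at most $4^k\delta^{-2}$ points $c$ have $|M_k(z_k,c)|>\delta$. For each of them, $|N_k(z_k,x_{k+1},c)|>\delta$ has probability at most $9\cdot4^k\eps\delta^{-2}$, by \eqref{cheb}. So (R1) fails with probability at most $9\delta^{12}$. The sum in (R2) has mean at most $16^k2^{-d}$ by \eqref{pars} and \eqref{list}, so (R2) fails with probability at most $\delta^7$.

By Lemma~\ref{free}, it remains to bound the sum in the definition of $S_k$. Condition on $x_k=a$ and $x_{k+1}=b$, and let $\tau(a,b,c)<0$. Then $a,b,c$ are distinct points. By Lemma~\ref{var}, the variable
$$N_k(z_k,b,c)=-3\beta^{-k}\ip{g_{z_{k-1}}}{K_aF_bF_c}$$
has mean square distance $O(4^k\eps)$ from $6\ip1{K_aF_bF_c}=9\tau(a,b,c)$. By \eqref{tau}, this number is at least $-1/3$. Hence $\omega(N_k(z_k,b,c))$ is nonzero with probability $O(4^k\eps)$. The sum in question therefore has mean $O(4^k\eps2^d)=O(\delta^8)$, and we apply Markov's inequality.
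\QED

We now come to the basic inequality. For $z\in G$ and $b\in X$, abbreviate $M(c)=M_k(z,c)$, $N(c)=N_k(z,b,c)$ and $S=S_k(z,b)$. Put
$$m_k(z)=3\cdot4^{-k}\sum_c\omega(M(c)),\qquad \nu=4^{-k}\sum_c\omega(N(c)),\qquad \theta=3\cdot4^{-k}|S|,$$
and define a function $\Phi=\Phi_k(z,b)$ on $Y$ by
\begin{equation}\label{Phi}
\Phi=\sqrt3\,\Big(F_bg_z+3\beta^kF_b\sum_{a\in S}F_a-\beta^k\sum_c\omega(N(c))F_c\Big).
\end{equation}
By \eqref{pars}, we have $0\le m_k(z)\le1$. Since $S\subseteq L_k(z)$, we also have $\theta\le m_k(z)+O(\delta_k)$.

\begin{Theorem}\label{two}
If $k<n$ and the point $b$ is regular at $(z,k)$, then
\begin{align}
m_{k+1}(z+u_b)&\le\tfrac14m_k(z)+\tfrac34\nu+O(\delta_k),\label{two1}\\
\nu+\theta+\|\Phi\|^2&\le1+O(\delta_k).\label{two2}
\end{align}
\end{Theorem}

\Proof
By \eqref{step} and \eqref{cheb}, only $O(4^k)$ points have $\omega(M(c)+N(c))>0$. For each of them, (R1) gives
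$$\omega(M(c)+N(c))\le\omega(M(c))+\omega(N(c))+2\delta_k .$$
This proves \eqref{two1}.

Write $\Phi=h_0-h_1-h_2$, where
$$h_0=\sqrt3\,F_bg_z,\qquad h_1=\sqrt3\,\beta^k\sum_c\omega(N(c))F_c,\qquad h_2=-3\sqrt3\,\beta^kF_b\sum_{a\in S}F_a .$$
Then $\|h_0\|^2=1$. Since $-2s-\omega(s)\ge1$ whenever $\omega(s)>0$,
$$2\ip{h_0}{h_1}-\|h_1\|^2=4^{-k}\sum_c\omega(N(c))\big(-2N(c)-\omega(N(c))\big)\ge\nu .$$
Expanding $F_b^2$ by \eqref{alg}, we find
\begin{align*}
\|h_2\|^2&=\theta+18\cdot4^{-k}\sum_{a,a'\in S}\tau(a,a',b)=\theta+O(\delta_k),\\
\ip{h_0}{h_2}&=4^{-k}\sum_{a\in S}\big(-3M(a)+2N(a)\big)=\theta+O(\delta_k).
\end{align*}
The first line uses (R2). The second uses (R1), which gives $|N(a)|\le\delta_k$ for $a\in L_k(z)$. Finally, by the definition of $S$,
$$\ip{h_1}{h_2}=-9\cdot4^{-k}\sum_{a\in S}\sum_c\omega(N(c))\tau(a,b,c)\le9\delta_k .$$
Expanding $\|\Phi\|^2$ now gives \eqref{two2}.
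\QED

\section{Enumeration of Walks}

Put $p_k=\eps^k2^{k^2}$, so that $p_k/p_{k-1}=3\eps\cdot4^k/6$. Up to a bounded factor, $1/p_k$ is the number of Hermitian $d\times d$ matrices of rank $k$ over $\Ff_4$. For a sequence $x_1,x_2,\dots$ we write $\Phi_j=\Phi_j(z_j,x_{j+1})$.

\begin{Lemma}\label{count}
Let $0\le i<k\le n$ and $z\in G$. Then
$$\sum\mu(x_{i+1})\cdots\mu(x_k)\exp\Big(\sum_{i<j<k}\|\Phi_j\|^2\Big)=O(p_k/p_i),$$
with an absolute constant. The outer sum is over all tails $(x_{i+1},\dots,x_k)$ of good sequences of length $k$ with $z_k=z$.
\end{Lemma}

\Proof
Note that $z$ and the tail determine $z_i,\dots,z_k$, and hence the $\Phi_j$. Fix such a tail, and let $m_j,\nu_j,\theta_j,S_j$ refer to $(z_j,x_{j+1})$. All sums and products below are over $i<j<k$. Summing \eqref{two1} gives $\sum m_j\le\sum\nu_j+O(1)$. Together with \eqref{two2} and $\theta_j\le m_j+O(\delta_j)$, this yields
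$$\sum\big(2\theta_j-1+\|\Phi_j\|^2\big)\le O(1).$$
Since $2\theta\le e^{2\theta-1}$, it follows that
\begin{equation}\label{prod}
\exp\Big(\sum\|\Phi_j\|^2\Big)\prod|S_j|=O\Big(\prod4^j/6\Big).
\end{equation}

Now generate a tail backwards. Choose $x_k$ uniformly from $L_k(z)$, which determines $z_{k-1}$. Then choose $x_{k-1}$ uniformly from $S_{k-1}(z_{k-1},x_k)$, and so on, stopping if a set is empty. Each tail in our sum is produced with probability at least $4^{-k}\prod|S_j|^{-1}$. These probabilities add up to at most $1$, and each $\mu(x_j)$ equals $3\eps$. The lemma follows from \eqref{prod}.
\QED

Good sequences carry most of the mass of $\pi_n$, but we shall need a bound on all of $\pi_n$. For functions on $G$ we use norms with respect to counting measure.

\begin{Lemma}\label{L2}
We have $\|\pi_n\|_2^2=O(p_n)$, with a constant depending only on $n_0$.
\end{Lemma}

\Proof
For $i\le k\le n$, let $\varphi_{k,i}(z)$ be the probability that $x_1,\dots,x_k$ is free, that its longest good initial segment has length $i$, and that $z_k=z$. By Lemma~\ref{free} and \eqref{list}, the choice of $x_j$ for $j>i$, given $z_j$, is restricted to a set of measure at most $2(1+O(\delta_j))p_j/p_{j-1}$. So Lemma~\ref{count} gives $\|\varphi_{k,i}\|_\infty=O(2^{k-i}p_k)$. Lemma~\ref{prob}(b) gives $\|\varphi_{k,i}\|_1=O(2^{-7(k-i)/4})$. Therefore
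\begin{equation}\label{pieces}
\sum_i\big(\|\varphi_{k,i}\|_1\|\varphi_{k,i}\|_\infty\big)^{1/2}=O(\sqrt{p_k}).
\end{equation}

Now read an arbitrary sequence $x_1,\dots,x_n$ from left to right. Keep a term if appending it to the terms already kept gives a free sequence, and otherwise set it aside. Suppose that $l$ terms are set aside and $k=n-l$ are kept. Let $j_1\le\dots\le j_l\le k$ count the terms kept before the respective terms set aside, and let $i$ be the length of the longest good initial segment of the kept sequence.

Consider the part of $\pi_n$ that comes from given values of $j_1,\dots,j_l$ and $i$. It is dominated by $\varphi_{k,i}*\pi_l$, so its maximum is at most $\|\varphi_{k,i}\|_\infty$. By Lemma~\ref{prob}(a), its mass is at most $\|\varphi_{k,i}\|_1\prod_t4^{j_t}\eps\delta_{j_t}^{-2}$. Using $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$, the triangle inequality and \eqref{pieces}, we obtain
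$$\|\pi_n\|_2=O\Big(\sum_{l=0}^n\sqrt{p_{n-l}}\,\Big(\sum_{j\le n-l}2^j\sqrt\eps/\delta_j\Big)^l\Big).$$
The inner sum is at most $3\cdot2^{k}\sqrt\eps/\delta_k$. Moreover, $p_k=p_n\eps^{-l}2^{-2kl-l^2}$ and $\delta_k=2^{-l/4}\delta_n$. So the $l$th term is at most $\sqrt{p_n}\,(3/\delta_n)^l2^{-l^2/4}$. Since $\delta_n$ is bounded below in terms of $n_0$, the proof is complete.
\QED

We now bring in the rank, by playing the design against its dual.

\begin{Theorem}\label{tight}
Given $c_0\ge0$ and $\eta>0$, there is a constant $C$ with the following property. Let $J\ge1$, let $d$ be large in terms of $c_0,\eta,J$, and suppose that $r\le d^2+c_0$.

{\em(a)} Let $1\le k\le J$. Let $R$ be a random set of at most $\rho4^k$ points which is conditionally independent of $(x_1,\dots,x_k)$ given $z_k$. Then $\Pr(x_k\in R)\le\eta+C\rho$.

{\em(b)} For some $k$ with $1\le k\le J$, we have $\Pr(\|\Phi_{k+1}\|^2>C/J)\le\eta$.
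\end{Theorem}

\Proof
Let $Z$ be the set of $z\in G$ with $|\ip{g_z}1|\ge(1-1/d)2^{-n}$. Let $\mathcal G$ be the event that $x_1,\dots,x_n$ is good and $z_n\in Z$. By Lemmas~\ref{var} and~\ref{prob}, we may fix $n_0$ so that $\Pr(\mathcal G)\ge1-\eta/2$ for all large $d$. Implied constants may now depend on $c_0$ and $\eta$.

By orthogonality of the characters of $G$, the quantity $2^{-r}\sum_{z\in G}\ip{g_z}1^{2n}$ is the probability that $2n$ random columns of $A$ add up to zero. By Lemma~\ref{L2} for the dual design, this is $O(p_n)$. Hence $|Z|=O(2^{r+2n^2}p_n)$. Since $2^{2n^2}p_n^2=2^{(d-2n)^2-d^2}$, we conclude that
\begin{equation}\label{Z}
|Z|\,p_n=O(2^{r-d^2})=O(1).
\end{equation}

Sum Lemma~\ref{count}, with $i=0$, over $z\in Z$. This gives
$$\Ee\Big(1_{\mathcal G}\sum_{0<j<n}\|\Phi_j\|^2\Big)=O(1).$$
So one of the terms $j=2,\dots,J+1$ contributes $O(1/J)$, and (b) follows from Markov's inequality.

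Next sum Lemma~\ref{count}, applied to the tails $(x_{k+1},\dots,x_n)$, over $z\in Z$. For any $\alpha>0$ we get
$$\Pr\big(\mathcal G\text{ and }\pi_k(z_k)<\alpha p_k\big)=O(\alpha p_k\cdot|Z|\,p_n/p_k)=O(\alpha).$$
Fix $\alpha$, independently of $k$, so that this is at most $\eta/2$. If $\pi_k(z)\ge\alpha p_k$ and $a$ is a point, then by Lemma~\ref{count} again,
$$\Pr\big(x_1,\dots,x_k\text{ is good and }x_k=a\mid z_k=z\big)=O\big(\eps p_{k-1}/(\alpha p_k)\big)=O(4^{-k}).$$
Summing over $a\in R$ proves (a).
\QED

\section{Lines in Designs of Small 2-rank}

For the rest of the paper we consider a sequence of designs with $d\to\infty$ and $r\le d^2+c_0$. The expressions $o(1)$, {\em almost all\/} and {\em with high probability} refer to this sequence. By \eqref{cheb} and Lemma~\ref{var}, the following principle holds for fixed $j$.
\begin{itemize}
\item[$(*)$] Let $f$ range over a bounded number of bounded functions. If these are chosen independently of $x$, then with high probability $\ip f{F_x}=o(1)$ for all of them. If they are chosen independently of $z_j$, then with high probability $\ip{g_{z_j}}f=\beta^j\ip1f+o(1)$ for all of them.
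\end{itemize}

For $a,b,b'\in X$ put $s(c)=27\tau(a,b,b',c)$ and
$$\Xi(a,b,b')=\sum_c\Big(s(c)^2-s(c)\,\omega(-s(c))\Big).$$
Each term is nonnegative, and it vanishes only if $s(c)\in\{0,1\}$. By \eqref{alg} and $(*)$, almost all triples satisfy $\|F_aF_bF_{b'}\|^2=\frac1{27}+o(1)$ and $\tau(a,b,b')=o(1)$. For these, \eqref{pars} gives
\begin{equation}\label{nine}
\sum_cs(c)^2=9+o(1).
\end{equation}

\begin{Lemma}\label{triples}
For almost all triples, $\Xi(a,b,b')=o(1)$.
\end{Lemma}

\Proof
Fix $k\ge1$, and take $a=x_k$, $b=x_{k+1}$, $b'=x_{k+2}$. Put $T=F_aF_bF_{b'}$. We claim that, with high probability,
\begin{equation}\label{claim}
\frac{\beta^{-k-1}}{\sqrt3}\ip{\Phi_{k+1}}T\ge\frac1{27}\,\Xi(a,b,b')-o(1).
\end{equation}
We treat the three terms of \eqref{Phi} in turn.

By \eqref{alg}, $g_{z_{k+1}}F_aF_b=\frac14g_{z_{k-1}}(1+F_a)(1+F_b)$. So by $(*)$, the first term contributes $\beta^{-k-1}\cdot\frac13\cdot\frac14\beta^{k-1}+o(1)=\frac13+o(1)$ to the left side of \eqref{claim}.

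The list $L_{k+1}(z_{k+1})$ has bounded size and is independent of $b'$. By $(*)$, the second term contributes $\sum_{c\in S}\tau(a,b,c)+o(1)$, where $S$ is a subset of this list. For fixed $\kappa>0$, the points $c$ with $\tau(a,b,c)<-\kappa$ form a bounded set determined by $a$ and $b$. For these points, $(*)$ and \eqref{tau} give
$$M_{k+1}(z_{k+1},c)=4\ip1{K_aK_bF_c}+o(1)=9\tau(a,b,c)+o(1)\ge-\tfrac13-o(1),$$
so they are not in the list. Thus the second contribution is at least $-o(1)$.

The third term contributes $-\frac1{27}\sum_c\omega(N(c))s(c)$, where $N(c)=N_{k+1}(z_{k+1},b',c)$. Only boundedly many $c$ have $\omega(N(c))\ne0$. For fixed $\kappa>0$, the points with $|s(c)|\ge\kappa$ form a bounded set determined by $a,b,b'$. For these points, $(*)$ gives
\begin{align*}
N(c)&=-12\ip1{K_aK_bF_{b'}F_c}+o(1)\\
&=-s(c)+9\tau(a,b',c)+9\tau(b,b',c)-3\tau(b',c)+o(1).
\end{align*}
The three $\tau$-terms are $o(1)$. For instance, the points $c$ with $|\tau(a,b',c)|$ above a fixed positive bound form a bounded set independent of $b$, and on this set $s(c)=o(1)$ by $(*)$. Letting $\kappa\to0$, we see that the third contribution is $-\frac1{27}\sum_cs(c)\omega(-s(c))+o(1)$. In view of \eqref{nine}, this proves \eqref{claim}.

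Now fix $\kappa,\eta>0$ and a large $J$, and take $C$ and $k$ from Theorem~\ref{tight}(b). Let $R$ be the set of points $c$ with
$$|\ip{\Phi_{k+1}F_bF_{b'}}{F_c}|\ge2^{-k}\kappa/40 .$$
This set depends only on $z_k,b,b'$. By \eqref{cheb}, it has at most $1600\,\kappa^{-2}4^k\|\Phi_{k+1}\|^2$ elements. By \eqref{claim}, if $\Xi(a,b,b')\ge\kappa$, then $x_k\in R$, apart from an event of probability $o(1)$. Apply Theorem~\ref{tight}(a), replacing $R$ by the empty set when $\|\Phi_{k+1}\|^2>C/J$. We obtain
$$\Pr(\Xi\ge\kappa)\le2\eta+1600\,C^2/(J\kappa^2)+o(1).$$
Since $C$ does not depend on $J$, the lemma follows.
\QED

Lemma~\ref{triples} says that three random points almost span a plane. By duality, we now turn this into a statement about pairs. Given $\xi>0$, call a set of five points a {\em line} if all blocks outside a set of measure $\xi$ contain either exactly one or all five of its points.

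\begin{Theorem}\label{lines}
There is a sequence $\xi=o(1)$ for which almost all pairs of points lie on a line.
\end{Theorem}

\Proof
For $|s|\le27$ we have $s^3\ge s^2-28(s^2-s\,\omega(-s))$. So \eqref{nine} and Lemma~\ref{triples} give $\sum_cs(c)^3\ge9-o(1)$ for almost all triples. For every triple, $\Ee_x|\tau(a,b,b',x)|^3\le\eps$ by \eqref{pars}. Hence
$$\Ee\,\tau(x_1,x_2,x_3,x_4)^3\ge\big(\tfrac1{729}-o(1)\big)\eps .$$
The left side is the mean of $\prod_{i\le4}\prod_{j\le3}F_{x_i}(y_j)$ over independent $x_i$ and $y_j$. Apply the inequality to the dual design and exchange the order of averaging. This gives
$$\Ee\,\tau(x_1,x_2,x_3)^4\ge\big(\tfrac1{729}-o(1)\big)\eps .$$
On the other hand, $\Ee\,\tau(x_1,x_2,x_3)^2=(\frac19+o(1))\eps$ by \eqref{pars}. Triples which do not consist of three distinct points contribute $O(\eps^2)$ to both means. On all other triples $81\tau^2\le1$, by \eqref{tau}. So for almost all pairs of points $a,b$,
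$$\sum_c\tau(a,b,c)^2\big(1-81\tau(a,b,c)^2\big)=o(1),\qquad\sum_c\tau(a,b,c)^2=\tfrac1{27}.$$
Since $9\tau\ge-1/3$, exactly three points $c_1,c_2,c_3$ have $\tau(a,b,c_i)=\frac19-o(1)$, and the others contribute $o(1)$ to the second sum. Thus
$$\|3F_aF_b-F_{c_1}-F_{c_2}-F_{c_3}\|=o(1).$$
The function inside the norm takes values in a fixed finite set. It vanishes at a block exactly when that block contains one or all five of the points $a,b,c_1,c_2,c_3$.
\QED

Fix such a sequence $\xi$. Any three points of a line have $\tau=\frac19-o(1)$. By \eqref{pars}, it follows that two points lie on at most one line. It also follows that $\tau(a,b,c)=o(1)$ whenever $a,b$ lie on a line and $c$ is off it.

\section{Reconstruction of the Projective Space}

Call a set $\Pi$ of points a {\em subspace} if any two of its points lie on a line contained in $\Pi$.

\begin{Lemma}\label{local}
Fix $j\ge3$. Almost all $j$-tuples of points form a basis of a subspace isomorphic to $PG(j-1,4)$.
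\end{Lemma}

\Proof
Let $a_1,\dots,a_j$ be random, and put $\sigma_i=\prod_{l\le i}(1+3F_{a_l})$. This is $4^i$ times the indicator function of the blocks through $a_1,\dots,a_i$. With high probability $\ip{\sigma_j}1=1+o(1)$, and then $\|\sigma_j\|^2=4^j+o(1)$. Let $\Sigma$ be the set of points lying on at least $99$ percent, in measure, of the blocks through $a_1,\dots,a_j$.

For distinct points $c,c'$ put $V_i=\ip{\sigma_i}{(1+3F_c)(1+3F_{c'})}$. Then $V_0=1$ and $V_i\le4V_{i-1}$. If $c,c'\in\Sigma$ and $\ip{\sigma_j}1=1+o(1)$, then $V_j\ge15$. This forces $V_i-V_{i-1}\ge1/j$ for at least two values of $i$. By \eqref{cheb}, each such increase has conditional probability $O(\eps)$. So $V_j\ge15$ has probability $O(\eps^2)$. Only $o(\eps^{-2})$ pairs lie on no line. Hence, with high probability, any two points of $\Sigma$ lie on a line.

Starting from $a_1,\dots,a_j$, repeatedly adjoin the line through two points already present. Every point $c$ obtained in a bounded number of steps lies on almost all blocks through $a_1,\dots,a_j$. So $c\in\Sigma$ and $\ip{\sigma_j}{F_c}=1+o(1)$. By \eqref{pars} there are at most $(4^j-1)/3$ such points, and the process ends with a subspace $\Pi$ of at most this size.

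With high probability, $a_{i+1}$ is outside the subspace $\Pi_i$ generated by $a_1,\dots,a_i$. Joining it to the points of $\Pi_i$ gives $|\Pi_{i+1}|\ge4|\Pi_i|+1$. Thus $|\Pi|=(4^j-1)/3$.

Three noncollinear points of $\Pi$ have $\tau=o(1)$. By the same two bounds, they generate a subspace with exactly $21$ points. This subspace is a projective plane of order $4$, and so is $PG(2,4)$. By the Veblen--Young theorem \cite{vy}, $\Pi$ is a projective space. It has order $4$ and dimension $j-1$.
\QED

All blocks outside a set of measure $O(\xi)$ meet every line of such a subspace $\Pi$ in one or five points. These blocks either contain $\Pi$ or meet it in a hyperplane.

\begin{Theorem}\label{approx}
The points and blocks of $\Dd$ can be identified with the points and hyperplanes of $PG(d-1,4)$ so that the two incidence relations differ on only $o(v^2)$ pairs.
\end{Theorem}

\Proof
{\em Step 1. Coordinates.} By Lemma~\ref{local}, we can fix points $a_1,a_2$ such that $a_1,a_2,c,c'$ is a basis of a subspace $PG(3,4)$ for almost all $c,c'$. Identify the line $a_1a_2$ with the projective line of $\Ff_4^2$, and let $e_1$ be a vector representing $a_1$.

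Consider a subspace $\Pi\cong PG(2,4)$ or $PG(3,4)$ containing this line. Since $P\Gamma L(2,4)$ induces all permutations of five points, the identification extends to one of $\Pi$ with the projective space of some $U\supset\Ff_4^2$. By the fundamental theorem of projective geometry, the extension is unique up to a linear isomorphism fixing $\Ff_4^2$ pointwise.

Let $Y'$ be the set of blocks not through $a_1$. Almost every $y\in Y'$ meets $\Pi$ in the kernel of a unique linear form $\lambda_y$ with $\lambda_y(e_1)=1$. So each $w\in U$ gives a function $y\mapsto\lambda_y(w)$ on $Y'$, which we set equal to $0$ at the exceptional blocks.

If $a_1,a_2,c$ generate a plane, then the three vectors representing $c$ in this plane give three functions. These do not depend on the choice of coordinates. Let $H$ be the set of all functions so obtained. It is closed under multiplication by $\Ff_4^*$, and $|H|=(1-o(1))4^d$.

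Define the distance between two functions on $Y'$ as the measure of the set where they differ. A function belonging to $c$ vanishes, up to measure $o(1)$, exactly on the blocks of $Y'$ through $c$. Any two points lie on blocks of total measure $1/16$, so distinct elements of $H\cup\{0\}$ are at distance at least $1/4-o(1)$. Computing in the subspace generated by $a_1,a_2,c,c'$, we obtain the following. For almost all $h,h'\in H$, belonging to $c$ and $c'$ say, the sum $h+h'$ is within $o(1)$ of an element of $H$ which belongs to a point of the line $cc'$.

\smallskip
{\em Step 2. The vector space.} Call a function $f$ an {\em $\eta$-translation} if $f+h$ is within $\eta$ of $H$ for at least $(1-\eta)|H|$ elements $h\in H$. By Step~1, there is $\eta=o(1)$ such that the set $H_0$ of $\eta$-translations in $H$ has at least $(1-\eta)|H|$ elements.

Since $H$ is separated, the partial map on $H$ induced by a translation is injective. So for $j\le4$, a sum of $j$ elements of $H_0$ is a $j\eta$-translation. It follows that each such sum is within $4\eta$ of $W=H_0+H_0$.

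Given $f,f'\in W$, choose $h\in H$ such that both $f+h$ and $f'+h$ are within $2\eta$ of $H$. We see that the distance between $f$ and $f'$ is either at most $4\eta$ or at least $1/4-o(1)$. Hence having distance at most $1/10$ is an equivalence relation on $W$. Addition and scalar multiplication of functions make the set $V$ of classes into a vector space over $\Ff_4$.

The elements of $H_0$ give distinct nonzero elements of $V$. Each class contains $h+h'$ for at least $(1-4\eta)|H|$ pairs $(h,h')\in H_0^2$. Therefore $|V|=(1+o(1))4^d$, which forces $\dim V=d$.

We have now identified almost all points of $\Dd$ with distinct points of the projective space of $V$. Extend this identification to a bijection. For almost all $w,w'\in V$, the points represented by $w$, $w'$ and $w+w'$ lie on a line of $\Dd$.

\smallskip
{\em Step 3. The blocks.} For a block $y$, let $B\subset V$ consist of $0$ and the vectors representing points of $y$. It has density $1/4$. By Step~2 and averaging, for almost every $y$ the proportion of pairs $(w,w')$ with $w,w',w+w'\in B$ is $\frac1{16}-o(1)$.

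Let $\widehat B(\chi)$ be the mean of $\chi1_B$ over $V$, for additive characters $\chi$. Then $\sum\widehat B^3=\frac1{16}-o(1)$, $\sum\widehat B^2=\frac14$ and $\widehat B\le\frac14$. So some nontrivial $\chi$ has $\widehat B(\chi)=\frac14-o(1)$.

Write $\chi(w)=(-1)^{\operatorname{Tr}\lambda(w)}$, with $\lambda$ an $\Ff_4$-linear form. As $B$ is invariant under $\Ff_4^*$, the form $\lambda$ vanishes on almost all of $B$. Thus $B$ differs from $\ker\lambda$ in $o(4^d)$ elements. Distinct blocks give distinct hyperplanes, since they share only about a quarter of their points. Extending this correspondence to a bijection completes the proof.
\QED

\section{Hermitian Forms and the Proofs of the Main Theorems}

The Hermitian $d\times d$ matrices over $\Ff_4$ form an $\Ff_2$-space of dimension $d^2$, on which $(U,\Lambda)\mapsto\tr(U\Lambda)$ is a nondegenerate bilinear form. Its elements of rank one are the matrices $w\bar w^T$, and they correspond bijectively to the points of $PG(d-1,4)$. Let $A^0$ be the matrix $A$ of the classical design. Its entry at the point $w$ and the hyperplane $\lambda^Tw=0$ is
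\begin{equation}\label{herm}
(\lambda^Tw)^3=\tr(U\Lambda),\qquad\text{where }U=w\bar w^T,\quad\Lambda=\bar\lambda\lambda^T .
\end{equation}
If $\Lambda$ has rank $j$, then diagonalizing it shows that the proportion of $w\in\Ff_4^d$ with $\tr(w\bar w^T\Lambda)=1$ is
\begin{equation}\label{wt}
\tfrac12\big(1-(-2)^{-j}\big).
\end{equation}
This is $3/4$ for $j=1$, and it lies between $3/8$ and $9/16$ for $j\ge2$. The same holds with the roles of points and hyperplanes exchanged.

\medskip
\noindent{\bf Proof of Theorem~\ref{stab}.}
It suffices to treat a sequence of designs as in Section~5. Use the identification of Theorem~\ref{approx}. Let $u^0_x$ be the rows of $A^0$, and put $e_x=u_x+u^0_x$. For a suitable $\zeta=o(1)$, the set
$$Y_1=\{y\in Y\mid {\textstyle\Pr_x}(e_x(y)=1)\le\zeta\}$$
has measure $1-o(1)$, and almost all $e_x$ are supported on sets of measure at most $\zeta$. Let $X_1$ be the set of $x$ for which $e_x$ vanishes on $Y_1$. We must show that $\mu(X_1)=1-o(1)$. For each $x\notin X_1$, fix $y(x)\in Y_1$ with $e_x(y(x))=1$.

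Fix $k$. Given $z_k$, let $(x'_1,\dots,x'_k)$ be a conditionally independent copy of $(x_1,\dots,x_k)$. Each $x'_i$ has distribution $\mu$, and $\sum u_{x_i}=\sum u_{x'_i}$. So with high probability, the vector
$$\sum_i(u^0_{x_i}+u^0_{x'_i})=\sum_i(e_{x_i}+e_{x'_i})$$
is supported on a set of measure at most $2k\zeta$. By \eqref{wt}, it is then zero. By Lemmas~\ref{free} and~\ref{prob}(a) and symmetry, with high probability every $x'_i$ lies in $L_k(z_k)$.

Suppose that these two events occur and that $x_k\notin X_1$. Put $y=y(x_k)$. The term $e_{x_k}(y)=1$ must be cancelled, so one of the following holds:
\begin{itemize}
\item[(i)] $e_{x_i}(y)=1$ for some $i<k$;
\item[(ii)] $e_c(y)=1$ for some $c\in L_k(z_k)$ with $c\ne x_k$;
\item[(iii)] $x_k\in\{x'_1,\dots,x'_k\}$.
\end{itemize}
Case (i) has probability at most $k\zeta$. For (ii), condition on $x_k=a$. At most $\zeta/\eps$ points $c$ have $e_c(y)=1$. If $c\ne a$, then $\ip{K_a}{F_c}=0$, so Lemma~\ref{var} shows that $c\in L_k(z_k)$ with probability $O(4^k\eps)$. Thus (ii) has probability $o(1)$. By Theorem~\ref{tight}(a), case (iii) has probability at most $\eta+Ck4^{-k}$, where $\eta>0$ is arbitrary and $C$ does not depend on $k$. Altogether,
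$$1-\mu(X_1)\le\eta+Ck4^{-k}+o(1).$$
Letting $d\to\infty$, then $k\to\infty$, and then $\eta\to0$ completes the proof.
\QED

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $d$ be large and suppose that $r\le d^2$. Apply Theorem~\ref{stab} with $c_0=0$ and $\eta=1/100$, and let $X_1$ and $Y_1$ be the sets of remaining points and blocks.

By \eqref{wt}, no nonzero $\Lambda$ is orthogonal to all the matrices $U$ belonging to $X_1$. So these matrices span the space of Hermitian matrices. The same is true of the matrices $\Lambda$ belonging to $Y_1$. By \eqref{herm}, the submatrix of $A$ on $X_1\times Y_1$ has rank $d^2$. Hence $r=d^2$, and the inequality is proved.

The submatrix now has the same rank as $A$. So its factorization \eqref{herm} extends to all of $A$. That is, there are Hermitian matrices $U_x$ and $\Lambda_y$, for all points $x$ and blocks $y$, which are the given ones on $X_1$ and $Y_1$ and satisfy
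$$A(x,y)=\tr(U_x\Lambda_y).$$
Every block misses more than $3/4$ of the points of $\Dd$. Since $X_1$ contains at least $99$ percent of the points, the proportion \eqref{wt} for $\Lambda_y$ exceeds $9/16$. Therefore $\Lambda_y$ has rank one. Dually, every $U_x$ has rank one.

The rows of $A$ are distinct, and so are its columns. Hence $x\mapsto U_x$ and $y\mapsto\Lambda_y$ are bijections onto the matrices of rank one. By \eqref{herm}, they give an isomorphism of $\Dd$ with the classical design. Conversely, the classical design has $r=d^2$ by \eqref{herm} and \eqref{wt}. This completes the proof.
\QED

\noindent{\bf Remark:}
The deletions in Theorem~\ref{stab} cannot be avoided, even for $c_0=1$. Let $d\ge4$. Take a hyperplane $\Pi$ of $PG(d-1,4)$ and two hyperplanes $\Pi_1,\Pi_2$ of $\Pi$. In the four other blocks through $\Pi_1$, replace $\Pi_1$ by $\Pi_2$, and vice versa. By a construction of Shrikhande (see \cite[Section~5]{to}), the result is again a symmetric design. Its incidence matrix differs from the classical one by a matrix of rank one over $\Ff_2$.

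Now take two points off $\Pi$ whose classical line meets $\Pi_1\setminus\Pi_2$. The new blocks through them have only four points in common, so the design is not classical. For $d\ge d_0$, its 2-rank is therefore exactly $d^2+2$.

\end{document}
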